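# Infinite friezes and progression formulas from 2 × 2 determinants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gunawan, Musiker and Vogel proved that the Laurent polynomials of generalized peripheral arcs in an annulus or a once-punctured disk form an infinite frieze, and that they satisfy progression formulas involving bracelets. Their proofs rest on the skein relations. We prove both theorems directly from the definitions by perfect matchings. The only combinatorial step is one short induction, which handles arcs and bracelets together. The frieze rule is then the Plücker identity, and the progression formulas are the Cayley–Hamilton identity.

## 1. Introduction

Let $S$ be an annulus or a once-punctured disk with an ideal triangulation $T$. Self-folded triangles are allowed. Fix a boundary component with $n$ marked points, and number their lifts to the universal cover by $\mathbb Z$. For $i<j$, the *generalized peripheral arc* $\gamma(i,j)$ is the projection of the chord from $i$ to $j$. The *bracelet* $\mathrm{Brac}_k$ is the closed curve going $k$ times around the hole or puncture.

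Each of these curves has a Laurent polynomial $x(\cdot)$, defined by counting matchings as recalled in Section 2. Put $F_{i,j}=x(\gamma(i,j))$, with $F_{i,i}=0$ and $F_{i,i+1}=1$.

**Theorem A** ([GMV, Theorem 4.2]). *The array $(F_{i,j})_{i\le j}$ is an infinite frieze. That is, for all $i<j$,*
$$F_{i,j}F_{i+1,j+1}-F_{i+1,j}F_{i,j+1}=1 .$$

Now fix $i<j\le i+n$. For $k\ge1$ put
$$\gamma_k=\gamma(i,\,j+(k-1)n),\qquad \gamma_k^C=\gamma(j,\,i+kn).$$
These are the arcs and complementary arcs of [GMV, §5.1], where the endpoints are written modulo $n$. The case $j=i+n$ is that of equal endpoints. As in [GMV], set $x(\gamma^C_{-r})=-x(\gamma_{r+1})$ for $r\ge 0$.

**Theorem B** (progression formulas, [GMV, Theorem 5.4]). *For $1\le m<k$,*
$$x(\gamma_k)=x(\gamma_m)\,x(\mathrm{Brac}_{k-m})+x(\gamma^C_{k-2m+1}).$$

### Previous proofs

In [GMV] both theorems are deduced from the skein relations of Musiker and Williams [MW]. For Theorem A the deduction is short, and the work lies in the skein relations. These are proved in [MW, §§4–6] by attaching matrix products to paths in the surface, comparing the products with matching polynomials, and then resolving crossings. Çanakçı and Schiffler [CS] gave a bijective proof of the skein relations through their snake graph calculus. For Theorem B, [GMV] must also identify the curves obtained by smoothing a spiral. This takes four cases, some of which produce kinks.

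One can instead obtain Theorem A by lifting to a polygon and quoting the type $A$ matching formula. That formula is due to Carroll and Price (see [Pr], where the argument uses Kuo condensation) and, in snake graph form, to Musiker and Schiffler [MS]. The quoted formula then carries the difficulty, and it does not cover bracelets.

For periodic tame friezes of real numbers, Baur, Fellner, Parsons and Tschabold [BFPT, Theorem 2.5 and Corollary 2.6] proved the recurrence underlying Theorem B, with a growth coefficient in place of the bracelet. Recent work treats growth coefficients in other affine types, using skein relations, cluster modular groups and cluster categories [BFPTY], or theta functions [PS].

### What is new

The contribution is a short, self-contained proof. We construct vectors $v_i$ and a matrix $M$ of determinant $1$ such that
$$v_{i+n}=Mv_i,\qquad F_{i,j}=\det(v_i,v_j),\qquad x(\mathrm{Brac}_k)=\operatorname{tr}M^k .$$
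The key step is Lemma 2: *the matchings of a snake graph with prescribed first and last edges have total weight equal to a monomial times a single determinant.* In this form the induction takes two lines of calculation, and the same formula evaluates the bracelets. We use no skein relation, cluster expansion theorem, flip or condensation lemma. Crossings are never smoothed, and all cases of Theorem B become one identity.

The underlying ideas have precedents. Determinants of vectors at the vertices are the algebraic form of Penner's lambda lengths [Pe]; see also [FG]. Arcs appear as matrix entries, and loops as traces, in [FG, MW]. Sorting matchings by their end edges and adding one tile at a time is done in [MW, §5], where the answer is a product of transfer matrices. Monodromy matrices of friezes appear in [MOST], and the antisymmetric extension of a frieze is used in [BFPT]. No result from these papers is assumed below.

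## 2. Definitions

This section recalls the definitions used in [GMV], which come from [MSW] and [MW, §3]. We state them in the universal cover.

**Weights.** Each arc $e$ of $T$ has a weight $x_e$, its initial cluster variable. The loop of a self-folded triangle is weighted by the product of the variables of its two tagged radii. Boundary edges have weight $1$. All we use about the weights of arcs is that they are units in a commutative ring $R$.

**The strip.** Draw the universal cover as a horizontal strip with the vertices $\mathbb Z$ on its lower side. Call the other vertices *upper*. For the disk, we take the universal cover of the complement of the puncture and add one upper vertex $\infty$, where all lifted radii end.

The lift of $T$ triangulates this infinite polygon. By an *edge* we mean a lifted arc or boundary edge, with its inherited weight. Every lifted triangle has three distinct vertices, even if its image is self-folded. Every interior edge separates the strip, so the triangles are glued in the pattern of a tree.

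Order the vertices along the boundary: first the integers in increasing order, then the upper vertices from right to left. The deck transformation $\sigma$ with $\sigma(i)=i+n$ preserves this order, the edges and their weights.

**Snake graphs.** If $s<w$ are integers joined by an edge, then $x(\gamma(s,w))=x_{sw}$. Otherwise the chord from $s$ to $w$ passes through triangles $\Delta_0,\dots,\Delta_d$ and crosses the edges $e_t=\Delta_{t-1}\cap\Delta_t$ for $1\le t\le d$.

The $t$-th *tile* is the weighted 4-cycle bounding $\Delta_{t-1}\cup\Delta_t$. Take disjoint copies of the tiles. Glue tile $t$ to tile $t+1$ along the side of $\Delta_t$ other than $e_t$ and $e_{t+1}$, identifying like endpoints. The result is the *snake graph* $G$ from $s$ to $w$. Drawn in the plane, its tiles alternate in orientation, as in the usual description.

The weight of a matching is the product of its edge weights. With $D=x_{e_1}\cdots x_{e_d}$, one defines
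$$x(\gamma(s,w))=D^{-1}\cdot(\text{total weight of the perfect matchings of }G).$$

**Band graphs.** The bracelets lift to a line running along the strip. It crosses exactly the edges that join an integer to an upper vertex. The definition of $x(\mathrm{Brac}_k)$ starts from any triangle on this line. We choose a triangle $abc$ with $a<b$ integers and $c$ upper. One exists because the crossed edges do not all have the same lower endpoint.

Write $a',b',c'$ for the images of $a,b,c$ under $\sigma^k$, so that $b\le a'$. Between $abc$ and $a'b'c'$, the line crosses the same edges as the chord from $a$ to $b'$, starting with $e_1=bc$ and ending with $e_d=a'c'$.

Let $G$ be the snake graph from $a$ to $b'$. The *band graph* is obtained by identifying the edge $ab$ of its first tile with the edge $a'b'$ of its last tile. The identified edge is the *cut edge*. A perfect matching of the band graph is *good* if it contains the cut edge, or if the two edges covering the ends of the cut edge lie on the same side of it. Then
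$$x(\mathrm{Brac}_k)=D^{-1}\cdot(\text{total weight of the good matchings}).$$
There is one exception: in the punctured disk, $x(\mathrm{Brac}_1)$ is defined to be $2$. In all other cases $d\ge2$.

## 3. The frieze

Write $[v,v']=\det(v,v')$ for $v,v'\in R^2$.

**Lemma 1.** *There are vectors $v_p\in R^2$, one for each vertex $p$, such that*
$$[v_p,v_q]=x_{pq}\quad\text{for every edge } pq \text{ with } p<q. \tag{1}$$
*Moreover, there is $M\in \mathrm{SL}_2(R)$ with $v_{\sigma p}=Mv_p$ for all $p$.*

*Proof.* Let $v_0,v_1$ be the standard basis. Move outward through the tree of triangles, starting at the edge $\{0,1\}$. Each new triangle has one edge $pq$ whose vectors are already chosen, and one new vertex $r$. Since $[v_p,v_q]$ is a unit, exactly one vector $v_r$ gives $[v_p,v_r]$ and $[v_q,v_r]$ the values required by (1). So a solution exists, and any solution is determined by its vectors at $0$ and $1$.

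Let $M$ have columns $v_n,v_{n+1}$. Then $\det M=1$. The families $(Mv_p)$ and $(v_{\sigma p})$ both satisfy (1), and they agree at $p=0,1$. Hence they are equal. ∎

For $p\le q$ put $\lambda(p,q)=\lambda(q,p)=[v_p,v_q]$. Thus $\lambda(p,p)=0$, and $\lambda(p,q)=x_{pq}$ when $pq$ is an edge. For $p\le q\le r\le s$, the Plücker identity for four vectors in $R^2$ reads
$$\lambda(p,r)\lambda(q,s)=\lambda(p,q)\lambda(r,s)+\lambda(p,s)\lambda(q,r). \tag{2}$$
This equation is unchanged when the list $p,q,r,s$ is rotated or reversed. It therefore holds for any four vertices in cyclic order, in either direction, with neighbours allowed to coincide.

**Lemma 2.** *Let $G$ be the snake graph from $s$ to $w$. Write $e_1=\{p,u\}$ and $e_d=\{q,r\}$, naming the ends of each in either order.*

*(a) The perfect matchings of $G$ that contain $sp$ and $qw$ have total weight*
$$D\cdot\frac{x_{sp}\,x_{qw}}{x_{e_1}\,x_{e_d}}\cdot\lambda(u,r).$$

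*(b) The total weight of all perfect matchings of $G$ is $D\,\lambda(s,w)$.*

*Proof.* Let $G_t$ consist of the first $t$ tiles, and let $w_t$ be the vertex of $\Delta_t$ opposite $e_t$. In $G_t$, the only neighbours of $s$ are the ends of $e_1$ in the first tile. The only neighbours of $w_t$ are the ends of $e_t$ in the last tile.

Let $Z_t$ be the total weight of the perfect matchings of $G_t$ containing $sp$. For $q\in e_t$, let $Z_t(q)$ be the contribution of those that also contain $qw_t$. Put $C_t=x_{sp}\,x_{e_2}\cdots x_{e_t}$, so that $C_1=x_{sp}$. We prove by induction on $t$ that
$$Z_t(q)=\frac{C_t}{x_{e_t}}\,x_{qw_t}\,\lambda(u,r)\qquad\text{whenever } e_t=\{q,r\}. \tag{3}$$

First note a consequence of (3). The vertex $u$ is either an end of $e_t$ or is separated from $w_t$ by $e_t$. So $u,q,w_t,r$ are in cyclic order. Adding the two instances of (3) and applying (2) gives
$$Z_t=C_t\,\lambda(u,w_t). \tag{4}$$

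For $t=1$, the only perfect matching containing $sp$ is $\{sp,\,uw_1\}$. This agrees with (3), since $\lambda(u,p)=x_{e_1}$ and $\lambda(u,u)=0$.

For the induction step, write $y=w_t$ and $z=w_{t+1}$. Name the ends of $e_t=\{q,r\}$ so that $e_{t+1}=\{r,y\}$. The new tile is glued along $qy$. Thus $G_{t+1}$ is $G_t$ together with a path
$$q - r^* - z - y$$
through two new vertices, where $r^*$ is a new copy of $r$.

If $z$ is matched to $r^*$, the remaining edges form a perfect matching of $G_t$. If $z$ is matched to $y$, then $qr^*$ is forced, and replacing these two edges by $qy$ gives a perfect matching of $G_t$ containing $qy$. Both operations are bijections, and neither affects the edge $sp$. By (4) and (3),
$$Z_{t+1}(r)=x_{rz}\,Z_t=C_t\,x_{rz}\,\lambda(u,y),$$
$$Z_{t+1}(y)=\frac{x_{yz}\,x_{qr}}{x_{qy}}\,Z_t(q)=C_t\,x_{yz}\,\lambda(u,r).$$
Since $C_t=C_{t+1}/x_{e_{t+1}}$, these are the two instances of (3) for $t+1$.

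Part (a) is (3) with $t=d$. For (b), add (4) with $t=d$ to the same formula with $p$ and $u$ exchanged. The vertices $s,p,w,u$ are in cyclic order, so by (2) the sum is
$$x_{e_2}\cdots x_{e_d}\,\bigl(x_{sp}\lambda(u,w)+x_{su}\lambda(p,w)\bigr)=D\,\lambda(s,w).\qquad ∎$$

**Proof of Theorem A.** By Lemma 2(b), or by (1) when $ij$ is an edge,
$$F_{i,j}=[v_i,v_j]\qquad(i\le j). \tag{5}$$
For $i<j$, apply (2) to $i\le i+1\le j\le j+1$. This gives
$$F_{i,j}F_{i+1,j+1}=1+F_{i,j+1}F_{i+1,j}.\qquad ∎$$

## 4. Bracelets and the progression formulas

We use two elementary identities for a $2\times2$ matrix $A$:
$$[v,Av']-[v',Av]=\operatorname{tr}(A)\,[v,v'], \tag{6}$$
$$A+A^{-1}=\operatorname{tr}(A)\,I\qquad\text{if }\det A=1. \tag{7}$$
Both sides of (6) are alternating bilinear forms, and they agree on the standard basis. Identity (7) is Cayley–Hamilton.

**Lemma 3.** *For all $k\ge1$, $\;x(\mathrm{Brac}_k)=\operatorname{tr}M^k$.*

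*Proof.* In the punctured disk, $M$ has determinant $1$ and fixes $v_\infty$, which belongs to a basis by (1). Hence $\operatorname{tr}M=2$. This settles the exceptional case of the definition.

In all other cases, let $G$ be the snake graph from $a$ to $b'$, as in Section 2. Cut the band graph open to recover $G$. A good matching then gives a perfect matching of $G$ as follows. If it contains the cut edge, keep both copies $ab$ and $a'b'$. Otherwise the ends of exactly one copy are left uncovered, and we add that copy. This is a bijection onto the perfect matchings of $G$ that contain $ab$ or $a'b'$, and it multiplies weights by $x_{ab}$.

Since $a$ and $b'$ have degree two, the remaining perfect matchings of $G$ are those containing both $ac$ and $c'b'$. Recall that $e_1=bc$ and $e_d=a'c'$, so $x_{ac}=x_{e_d}$ and $x_{c'b'}=x_{e_1}$. By Lemma 2(a), these matchings have total weight $D\,\lambda(b,a')$. Subtracting this from the total in Lemma 2(b) and dividing by $D$, we get
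$$x_{ab}\,x(\mathrm{Brac}_k)=\lambda(a,b')-\lambda(b,a')=[v_a,M^kv_b]-[v_b,M^kv_a].$$
By (6) the right side is $x_{ab}\operatorname{tr}M^k$. Cancel the unit $x_{ab}$. ∎

**Proof of Theorem B.** For every integer $k$ put $f_k=[v_i,M^{k-1}v_j]$. For $k\ge1$, equation (5) and $\det M=1$ give
$$x(\gamma_k)=f_k,\qquad x(\gamma_k^C)=[v_j,M^kv_i]=[M^{-k}v_j,v_i]=-f_{1-k}.$$
The convention $x(\gamma^C_{-r})=-x(\gamma_{r+1})$ says exactly that $x(\gamma_k^C)=-f_{1-k}$ holds for $k\le 0$ as well.

Apply (7) with $A=M^h$ to the vector $M^{m-1}v_j$, and take the determinant with $v_i$. This gives
$$f_{m+h}+f_{m-h}=\operatorname{tr}(M^h)\,f_m\qquad(m,h\in\mathbb Z). \tag{8}$$
Take $h=k-m$ and use Lemma 3:
$$x(\gamma_k)=x(\gamma_m)\,x(\mathrm{Brac}_{k-m})-f_{2m-k}=x(\gamma_m)\,x(\mathrm{Brac}_{k-m})+x(\gamma^C_{k-2m+1}).\qquad ∎$$

## 5. Consequences and an example

The other frieze identities of [GMV] follow from the same formulas. Put $s_k=\operatorname{tr}M^k$.

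**Growth coefficients** ([GMV, Proposition 6.1]). Applying (6) to $v_i$, $v_{i+1}$ and $A=M^k$ gives
$$F_{i,i+1+kn}-F_{i+1,i+kn}=s_k=x(\mathrm{Brac}_k)\qquad(k\ge1).$$

**Complementary differences** ([GMV, Proposition 7.1]). Let $c_k=f_k+f_{1-k}$. Then $c_k=x(\gamma_k)-x(\gamma_k^C)$ for $k\ge1$, and $c_0=c_1$. Adding the cases $m=0$ and $m=1$ of (8) with $h=k-1$ gives $c_k+c_{k-1}=s_{k-1}c_1$. Hence
$$c_k=(s_{k-1}-s_{k-2})\,c_1+c_{k-2}\qquad(k\ge 2).$$
Iterating gives the alternating sums stated there.

**Arithmetic progressions** ([GMV, Proposition 7.3]). In the punctured disk $s_1=2$. By (8) with $h=1$, the sequence $(f_k)$ is arithmetic. Its common difference is $f_1-f_0=x(\gamma_1)+x(\gamma_1^C)$.

**Example.** Take the punctured pentagon of [GMV, §2.4]. The edges $\{1,4\}$, $\{4,6\}$ and $\{1,6\}$ have weights $x_3$, $x_0$ and $\ell=x_1x_4$. The last is the loop of a self-folded triangle.

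Put $u_k=v_{1+5k}$. Since $\operatorname{tr}M=2$, we have $[u_h,u_k]=(k-h)\ell$. Solving (1) in the triangles $\{1,4,6\}$ and $\{4,5,6\}$, and using $v_{14}=M^2v_4$, gives
$$\ell v_4=x_0u_0+x_3u_1,\qquad x_0v_5=v_4+u_1,\qquad \ell v_{14}=x_0u_2+x_3u_3 .$$
Therefore
$$x(\gamma(5,14))=[v_5,v_{14}]=\frac{\ell\,(x_0+2x_3)+2(x_0+x_3)^2}{x_0\,\ell}.$$
This is the polynomial obtained in [GMV] by listing eleven perfect matchings.
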